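\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\divg}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}{\noindent$\bullet$\quad}

\begin{document}

\title[A short proof of low frequency asymptotics]{A short proof of the low frequency asymptotics for the Schr\"odinger equation}
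\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Royer's theorem comparing, near zero energy, the powers of the resolvent of an asymptotically Euclidean Laplacian with those of the free resolvent. The assumptions, the weights and the rate are unchanged. The two operators are compared only away from the spectrum, by elliptic estimates. Near the spectrum we only need a rough bound for each operator separately. A geometric mean of the two bounds for one high power of the resolvent, followed by Taylor's formula, gives the theorem. The large time asymptotics for the Schr\"odinger equation follow from the same estimate.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This note concerns the Schr\"odinger equation $i\partial_t u = Pu$ on $\R^d$, $d \geq 2$, where
\[
P = -\frac 1 {w(x)} \divg G(x) \nabla .
\]
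The function $w$ and the real symmetric matrix $G$ are smooth, and bounded above and below by positive constants. They satisfy the long range condition
\begin{equation} \label{eq:long-range}
|\partial^\alpha (G(x)-\Id)| + |\partial^\alpha (w(x)-1)| \leq C_\alpha \jp x^{-\rho_0-|\alpha|}, \qquad \alpha \in \N^d,
\end{equation}
where $\rho_0 \in (0,1]$ and $\jp x = (1+|x|^2)^{1/2}$. With domain $H^2$, the operator $P$ is selfadjoint and non-negative on $L^2(w\,dx)$. We write $P_0 = -\Delta$, and $\|\cdot\|$ stands for the norm of $L^2 = L^2(\R^d,dx)$ or of $\Lc(L^2)$.

The decay of the solutions in weighted spaces is governed by the powers $(P-\zeta)^{-n}$ for $\zeta$ near $\R_+ = [0,+\infty)$. At a fixed positive energy, these are controlled by the commutator theory of Mourre \cite{Mourre} and Jensen, Mourre and Perry \cite{JMP}. Estimates in the limit $\zeta \to 0$ were obtained by Bony and H\"afner \cite{BH10,BH12} and by Bouclet \cite{Bouclet}. Bouclet and Burq \cite{BB} then showed that $P$ obeys the same low frequency bounds as $P_0$. Finally, Royer identified the leading term \cite[Theorem 1.1]{Royer}. Our purpose is to give a short proof of his result.

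\begin{theorem}[Royer] \label{th:main}
Let $\rho_1 \in [0,\rho_0)$, let $n \geq 1$ be an integer and let $\delta > n + \frac 12$. Then, for some $C>0$ and all $\zeta \in \C \setminus \R_+$ with $|\zeta| \leq 1$,
\[
\big\| \jp x^{-\delta} \big( (P-\zeta)^{-n} - (P_0-\zeta)^{-n} w \big) \jp x^{-\delta} \big\| \leq C |\zeta|^{\min(0,\frac{d+\rho_1}2 - n)}.
\]
\end{theorem}

In \cite{Royer}, which contains the only proof known to us, the difference is expanded into products of perturbed and free resolvents, and each product is estimated up to the real axis. This takes a Mourre theory for operators which are not resolvents, with incoming and outgoing estimates and a rule for composing them. It also takes an elliptic theory in fractional Sobolev spaces, in which $G-\Id$ is split into a small part and a compactly supported part.

None of this is needed here, because we never have to prove directly that the difference is small near the real axis. We consider a single power $N$, much larger than $n$, and prove two bounds. The first one has the full gain in $|\zeta|$, but blows up at the real axis. It only uses the resolvent identity and an elliptic estimate. The second one has no gain at all, but is much less singular at the real axis. It is proved for $P$ and $P_0$ separately. We take their geometric mean, with a weight of order $n/N$ on the second bound. This costs an arbitrarily small power of $|\zeta|$, which we can afford since $\rho_1 < \rho_0$. Integrating $N-n$ times in $\zeta$ then gives the theorem.

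This reduction is the point of the note; the tools behind the two bounds are classical. Turning the decay of the coefficients into smallness by rescaling is a basic idea of \cite{Bouclet,BR,Royer}, and $L^p$--$L^2$ smoothing is used to gain powers of $|\zeta|$ in \cite{Bouclet,BB}. For the second bound we use complex dilations \cite{AC}, truncated to a Taylor polynomial as in \cite{JMP} and applied to a bounded function of the operator as in \cite{ABG}. Since a rough bound suffices, a Neumann series replaces the quadratic estimates and the differential inequalities of Mourre theory. Bounding a holomorphic function through the growth of its derivatives goes back to Hardy and Littlewood \cite{HL}. Note that we use selfadjointness, whereas the method of \cite{Royer} is also designed for dissipative problems.

Apart from textbook facts, the proof of Theorem \ref{th:main} relies on one external result, which is also used in \cite{BB,Royer}: under the assumptions above,
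\begin{equation} \label{eq:KT}
P \text{ has no eigenvalue in } (0,+\infty).
\end{equation}
See Koch and Tataru \cite{KT}. Even this is not needed for small $\zeta$ (see Remark \ref{rem:KT}).

\medskip

We now turn to the evolution problem, which also involves high frequencies. The relevant property is that, for all integers $k \geq 1$ and all $\delta > k - \frac 12$,
\begin{equation} \label{eq:high}
\big\| \jp x^{-\delta} (P-\zeta)^{-k} \jp x^{-\delta} \big\| \leq C_{k,\delta} |\zeta|^{-\frac k2}, \qquad \zeta \in \C \setminus \R_+, \quad |\zeta| > 1.
\end{equation}
This is known for $P_0$, and for $P$ when the classical flow is non-trapping (see \cite[(1.5)]{Royer} and the references given there). Our estimate for the $N$-th power directly gives the large time profile of \cite[Theorem 1.3]{Royer}.

\begin{theorem}[Royer] \label{th:time}
Assume \eqref{eq:high}. Let $\rho_1 \in [0,\rho_0)$ and $\delta \geq \frac d2 + 2$. Then, for some $C>0$ and all $t \geq 0$,
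\[
\big\| \jp x^{-\delta} \big( e^{-itP} - e^{-itP_0} w \big) \jp x^{-\delta} \big\| \leq C \jp t^{-\frac{d+\rho_1}2}.
\]
\end{theorem}

For a physical space approach to large time asymptotics in dimension three, which takes integrated local energy decay as an assumption, we refer to \cite{OPT}.

\subsection*{Organization of the paper}
Section \ref{sec:strategy} states the two bounds and deduces Theorem \ref{th:main} from them. They are proved in Sections \ref{sec:elliptic} and \ref{sec:dilations}. Section \ref{sec:time} contains the proof of Theorem \ref{th:time}.

\section{Strategy of the proof} \label{sec:strategy}

We denote by $B(\ell)$ the closed ball of radius $\ell$ centered at $0$. We use the \emph{bilinear} pairing $(f,g) = \int fg\,dx$. It is preserved by the unitary dilations
\[
U_\theta u(x) = e^{\frac{d\theta}2} u(e^\theta x), \qquad \theta \in \R .
\]

\subsection{The rescaled difference of the resolvents}

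For $k \geq 1$ and $\zeta \in \C \setminus \R_+$ we set
\[
D_k(\zeta) = (P-\zeta)^{-k} w^{-1} - (P_0-\zeta)^{-k}, \qquad \text{so that} \qquad D_k' = k D_{k+1}.
\]
The difference in Theorem \ref{th:main} is $D_n(\zeta) w$, so it is enough to estimate $D_n(\zeta)$.

Let $G_r(x) = G(x/r)$ and $w_r(x) = w(x/r)$ for $r>0$, and let $G_0 = \Id$, $w_0 = 1$. For $r \geq 0$ the operator
\[
Q_r = - w_r^{-\frac 12} \divg G_r \nabla \, w_r^{-\frac 12}
\]
is selfadjoint and non-negative on $L^2$. It commutes with complex conjugation, so its bounded functions are symmetric for $(\cdot,\cdot)$. We have $Q_0 = P_0$,
\begin{equation} \label{eq:scaling}
(P-\zeta)^{-k} w^{-1} = w^{-\frac 12} (Q_1-\zeta)^{-k} w^{-\frac 12}
\qquad \text{and} \qquad
U_\theta Q_r U_{-\theta} = e^{-2\theta} Q_{re^{-\theta}} .
\end{equation}
In particular $D_k(\zeta)$ is symmetric for $(\cdot,\cdot)$, $D_k(\bar\zeta) = D_k(\zeta)^*$ and $\|D_k(\zeta)\| \lesssim |\Im \zeta|^{-k}$.

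For $\Im \zeta > 0$ and $|\zeta| \leq 4$ we always write
\[
\zeta = r^2 z, \qquad r \in (0,2], \qquad |z| = 1, \qquad \eta = \Im z \in (0,1].
\]
Let $N = 2m \geq 2$ be an even integer. For $r \in [0,2]$ we set
\[
S_r = (Q_r+1)^{-1}, \qquad \Phi_r = S_r^m w_r^{-\frac 12}, \qquad Z_r = \big(1-(1+z)S_r\big)^{-1} = 1 + (1+z)(Q_r-z)^{-1}.
\]
Then $\|Z_r\| \leq 3/\eta$ and $(Q_r-z)^{-1} = S_r Z_r$. Hence
\[
I_r(f,g) := \big( w_r^{-\frac 12} (Q_r-z)^{-N} w_r^{-\frac 12} f , g \big) = \big( Z_r^N \Phi_r f, \Phi_r g \big).
\]
With $f_r(x) = r^{-d/2} f(x/r)$, and $g_r$ defined in the same way, \eqref{eq:scaling} gives
\begin{equation} \label{eq:D-I}
|\zeta|^N \big( D_N(\zeta) f, g \big) = I_r(f_r,g_r) - I_0(f_r,g_r).
\end{equation}

\subsection{Two bounds for a high power}

In the next two statements, $0 < \ell_1 \leq \ell_2$, and $f,g$ are functions of norm at most $1$ in $L^2$, supported in $B(\ell_1)$ and $B(\ell_2)$ respectively. Here and below, implicit constants may depend on $G$, $w$ and the fixed exponents (including $N$), but never on $r$, $z$, the radii or the functions.

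\begin{proposition} \label{prop:comparison}
Let $\rho \in (0,\rho_0)$, $s \in [0,\frac d2)$ and $N \geq d/\rho$. For $r \in (0,2]$ we have
\[
|I_r(f,g) - I_0(f,g)| \lesssim r^\rho \min(1,\ell_1)^s \min(1,\ell_2)^s \jp{\ell_1}^{\frac 12} \, \eta^{-N-\frac 12}.
\]
\end{proposition}

\begin{proposition} \label{prop:rough}
For $r \in [0,2]$ we have $|I_r(f,g)| \lesssim \jp{\ell_2}^N \eta^{-1}$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:main}}

We take these two propositions for granted and combine them into one estimate, from which both theorems follow.

\begin{proposition} \label{prop:key}
Let $0 \leq \kappa < \delta - \frac 12$ and $\gamma < \min(\frac d2,\delta) + \frac{\rho_0}2$. If the even integer $N$ is large enough, then for $\Im \zeta > 0$ and $|\zeta| \leq 4$ we have
\[
\big\| \jp x^{-\delta} D_N(\zeta) \jp x^{-\delta} \big\| \lesssim |\zeta|^{\gamma-\kappa} (\Im \zeta)^{\kappa-N}.
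\]
\end{proposition}

\begin{proof}
Choose $\rho \in (0,\rho_0)$ and $0 \leq s < \min(\frac d2,\delta)$ with $2s+\rho > 2\gamma$. Then choose $\nu$ with $\max(s,\kappa+\frac 12) < \nu < \delta$, and set $\alpha = \nu/N$. For $N$ large we have $N \geq d/\rho$, $\alpha < 1$,
\[
(1-\alpha)(2s+\rho) \geq 2\gamma
\quad \text{and} \quad
(1-\alpha)\big(N+\tfrac 12\big) + \alpha = N + \tfrac 12 - \nu + \tfrac \alpha 2 \leq N-\kappa .
\]
Let $\sigma = (1-\alpha)s$. Since $\sigma \leq \nu$ and $r \leq 2$, we see by separating the cases $rL \leq 1$ and $rL \geq 1$ that
\[
\min(1,rL)^\sigma \jp{rL}^\nu \lesssim r^\sigma L^\nu, \qquad L \geq 1.
\]
Let $1 \leq L_1 \leq L_2$, and let $f,g$ have norm at most $1$ and supports in $B(L_1)$ and $B(L_2)$. Propositions \ref{prop:comparison} and \ref{prop:rough}, with $\ell_j = rL_j$, give two bounds for \eqref{eq:D-I}. We raise the first to the power $1-\alpha$, the second to the power $\alpha$, and multiply. Since $\alpha N = \nu > \frac 12$, we get
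\[
|\zeta|^N \big| \big( D_N(\zeta) f,g \big) \big|
\lesssim r^{(1-\alpha)\rho} \, \eta^{\kappa-N} \prod_{j=1}^2 \min(1,rL_j)^\sigma \jp{rL_j}^\nu
\lesssim |\zeta|^\gamma \eta^{\kappa-N} (L_1L_2)^\nu .
\]
By the symmetry of $D_N(\zeta)$, this also holds if $L_1 \geq L_2 \geq 1$. Now if $\|u\| \leq 1$, then $\jp x^{-\delta} u$ is a sum over $j \geq 0$ of functions supported in $B(2^j)$ and of norm $O(2^{-j\delta})$. Since $\nu < \delta$, we can sum over these pieces on both sides. We conclude with $\eta = \Im \zeta / |\zeta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By taking adjoints, and by continuity on the negative axis, we may assume that $\Im \zeta > 0$. Let $\gamma_0 = \min(n,\frac{d+\rho_1}2)$. For $\e > 0$ small, Proposition \ref{prop:key} applies with $\gamma = \gamma_0+\e$, $\kappa = n+\e$ and some $N > \kappa$. For $t \in (0,1]$ we have $|\zeta| \leq |\zeta+it| \leq 2$ and $\Im(\zeta+it) \geq t$, so
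\[
\big\| \jp x^{-\delta} D_N(\zeta+it) \jp x^{-\delta} \big\| \lesssim |\zeta|^{\gamma_0-n} \, t^{n+\e-N}.
\]
Taylor's formula for $D_n$ on the segment from $\zeta+i$ to $\zeta$ gives
\begin{align*}
\big\| \jp x^{-\delta} D_n(\zeta) \jp x^{-\delta} \big\|
& \lesssim \sum_{k=n}^{N-1} \|D_k(\zeta+i)\| + \int_0^1 t^{N-n-1} \big\| \jp x^{-\delta} D_N(\zeta+it) \jp x^{-\delta} \big\| \, dt \\
& \lesssim 1 + |\zeta|^{\gamma_0-n} \int_0^1 t^{\e-1} \, dt \ \lesssim \ |\zeta|^{\gamma_0-n}. \qedhere
\end{align*}
\end{proof}

\section{Elliptic estimates} \label{sec:elliptic}

In this section we prove Proposition \ref{prop:comparison}, and a regularity lemma for the next section. We have
\[
S_r = w_r^{\frac 12} T_r w_r^{\frac 12}, \qquad \text{where} \quad T_r = (-\divg G_r \nabla + w_r)^{-1}.
\]
By the Lax--Milgram theorem, $T_r$ is bounded from $H^{-1}$ to $H^1$, uniformly in $r$. We write $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$ for the norms of $L^p$ and $\Lc(L^p,L^q)$. The formula $S_0 = \int_0^\infty e^{-t} e^{t\Delta}\,dt$ and Young's inequality show that
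\begin{equation} \label{eq:free}
S_0 \in \Lc(L^p,L^q) \ \text{ if } \ 0 \leq \tfrac 1p - \tfrac 1q < \tfrac 2d,
\qquad
S_0 \in \Lc(L^p,W^{1,q}) \ \text{ if } \ 0 \leq \tfrac 1p - \tfrac 1q < \tfrac 1d .
\end{equation}

\subsection{Comparison with the free operator}

\begin{lemma} \label{lem:comparison}
Let $\rho \in (0,\rho_0)$ and $r \in (0,2]$.
\begin{enumerate}[\rm (i)]
\item The operator $S_r - S_0$ is compact on $L^2$, and $\|S_r-S_0\| \lesssim r^\rho$.
\item Let $s \in [0,\frac d2)$ and $N \geq d/\rho$. If $\|f\| \leq 1$ and $f$ is supported in $B(\ell)$, then
\[
\|\Phi_0 f\| + \|\Phi_r f\| + r^{-\rho} \|(\Phi_r-\Phi_0) f\| \lesssim \min(1,\ell)^s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\step Let $a = d/\rho$ and $\frac 1b = \frac 12 - \frac 1a$. Since $a > d \geq 2$, we have $2 < b < \infty$ and $H^1 \subset L^b$. Since $a\rho_0 > d$, the function $c_r = |G_r-\Id| + |w_r-1|$ satisfies
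\[
\|c_r\|_a = r^\rho \|c_1\|_a \lesssim r^\rho .
\]
Let $h \in C_0^\infty$ be real, $u = S_0 h$ and $v = (T_r-S_0)h$. Then $v$ belongs to every $H^k$, hence is bounded, and
\begin{equation} \label{eq:v}
-\divg G_r \nabla v + w_r v = \divg (G_r-\Id) \nabla u - (w_r-1) u .
\end{equation}
Let $q \in [b,\infty)$ and $\mu = 2q/b \geq 2$. Following Moser \cite{Moser}, we test \eqref{eq:v} against $|v|^{\mu-2}v \in H^1$. We use the Cauchy--Schwarz inequality, and then H\"older's inequality with $\frac 2a + \frac \mu q = 1$, to get
\[
Y := \int |v|^{\mu-2} \big( |\nabla v|^2 + v^2 \big)
\lesssim \int |v|^{\mu-2} c_r^2 \big( |\nabla u|^2 + u^2 \big)
\lesssim r^{2\rho} \|v\|_q^{\mu-2} \|u\|_{W^{1,q}}^2 .
\]
On the other hand $\|v\|_q^\mu = \big\| |v|^{\mu/2} \big\|_b^2 \lesssim Y$, and if $q = b$ we also have $\|v\|^2 \leq Y$. Therefore
\begin{equation} \label{eq:moser}
\|v\|_q \lesssim r^\rho \|u\|_{W^{1,q}} \qquad \text{and} \qquad \|v\| \lesssim r^\rho \|u\|_{W^{1,b}} .
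\end{equation}

\step We say that $(p,q)$ is admissible if $p=q=2$, or if $p \geq 2$, $q \in [b,\infty)$ and $0 \leq \frac 1p - \frac 1q \leq \frac 1a$. For such a pair and $\sigma \in \{\frac 12,1\}$ we have
\begin{equation} \label{eq:step}
\|T_r w_r^\sigma - S_0\|_{p\to q} \leq \|(T_r-S_0) w_r^\sigma\|_{p\to q} + \|S_0 (w_r^\sigma-1)\|_{p\to q} \lesssim r^\rho .
\end{equation}
Indeed, the first term is estimated by \eqref{eq:moser} and the second part of \eqref{eq:free}. For the second term we use $\|w_r^\sigma-1\|_a \lesssim r^\rho$, H\"older's inequality and the first part of \eqref{eq:free}, which applies since $\frac 1p + \frac 1a - \frac 1q \leq \frac 2a < \frac 2d$.

\step We have
\[
S_r - S_0 = w_r^{\frac 12} (T_r-S_0) w_r^{\frac 12} + w_r^{\frac 12} S_0 \big(w_r^{\frac 12}-1\big) + \big(w_r^{\frac 12}-1\big) S_0 .
\]
Each term is $O(r^\rho)$ in $\Lc(L^2)$, by \eqref{eq:step} and duality. Each term is also compact. This follows from \eqref{eq:v} and the fact that multiplication by a bounded function which tends to $0$ at infinity is compact from $H^1$ to $L^2$. This proves (i).

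\step Let $q=2$ or $q \in [b,\infty)$, and define $q_0,\dots,q_m$ by $\frac 1{q_j} = \max(\frac 12 - \frac ja, \frac 1q)$. The pairs $(q_{j-1},q_j)$ are admissible, $q_0 = 2$, and $q_m = q$ because $m \geq a/2$. We apply \eqref{eq:step} to the $m$ factors of $\Phi_r^* = (T_r w_r)^{m-1} (T_r w_r^{1/2})$. With \eqref{eq:free}, this gives
\[
\|\Phi_0^*\|_{2\to q} \lesssim 1 \qquad \text{and} \qquad \|\Phi_r^* - \Phi_0^*\|_{2\to q} \lesssim r^\rho .
\]
By duality, the left-hand side in (ii) is $\lesssim \|f\|_{q'} \lesssim \ell^{\frac d2 - \frac dq}$, where $\frac 1q + \frac 1{q'} = 1$. We take $q = 2$ if $\ell \geq 1$, and a fixed $q \geq b$ with $\frac d2 - \frac dq \geq s$ if $\ell < 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
We write
\begin{align*}
I_r(f,g) - I_0(f,g) & = \big( Z_r^N (\Phi_r-\Phi_0) f, \Phi_r g \big) + \big( Z_r^N \Phi_0 f, (\Phi_r-\Phi_0) g \big) \\
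& \quad + \big( (Z_r^N - Z_0^N) \Phi_0 f, \Phi_0 g \big).
\end{align*}
The first two terms obey the required bound by Lemma \ref{lem:comparison} and $\|Z_r\| \leq 3/\eta$. By the resolvent identity,
\[
Z_r^N - Z_0^N = (1+z) \sum_{j=1}^N Z_r^j (S_r-S_0) Z_0^{N-j} Z_0,
\]
so the third term is $O\big( r^\rho \eta^{-N} \min(1,\ell_2)^s \|Z_0 \Phi_0 f\| \big)$. It remains to check that
\begin{equation} \label{eq:trace}
\|Z_0 \Phi_0 f\|^2 \lesssim \eta^{-1} \min(1,\ell_1)^{2s} \jp{\ell_1}.
\end{equation}
We use Plancherel's theorem. The symbol $(|\xi|^2+1)/(|\xi|^2-z)$ of $Z_0$ is uniformly bounded for $|\xi| \notin [\frac 12,2]$, so this region contributes $O(\|\Phi_0 f\|^2) = O(\min(1,\ell_1)^{2s})$. For $\lambda \in [\frac 12,2]$ we have
\[
\int_{|\xi|=\lambda} |\hat f|^2 \lesssim \min\big( \|\hat f\|_\infty^2 , \|\hat f\| \, \|\nabla \hat f\| \big) \lesssim \min(\ell_1^d,\ell_1) \leq \min(1,\ell_1)^{2s} \jp{\ell_1}.
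\]
Here the bound by $\|\hat f\| \, \|\nabla \hat f\|$ comes from integrating the radial derivative of $|\hat f|^2$ from $\lambda$ to $+\infty$. Since $\int_{1/2}^2 |\lambda^2-z|^{-2} \, d\lambda \leq \pi/\eta$, we obtain \eqref{eq:trace}.
\end{proof}

\subsection{Regularity with respect to dilations}

Let $\Lambda = x\cdot\nabla + \frac d2$ be the skew-adjoint generator of $(U_\theta)$. Its domain consists of the $u \in L^2$ such that $x \cdot \nabla u \in L^2$.

\begin{lemma} \label{lem:regularity}
Let $r \in [0,2]$. If $\|f\| \leq 1$ and $f$ is supported in $B(\ell)$, then $\Phi_r f$ is in the domain of $\Lambda^N$, and $\|\Lambda^k \Phi_r f\| \lesssim \jp \ell^k$ for $0 \leq k \leq N$.
\end{lemma}

\begin{proof}
\step We first show, by the argument of Combes and Thomas \cite{CT}, that
\begin{equation} \label{eq:CT}
\big\| \jp x^N S_r \jp x^{-N} \big\| \lesssim 1 .
\end{equation}
For $\e, R > 0$ let $\chi = \min(\jp{\e x}^N,R)$, so that $|\nabla \chi| \leq N\e\chi$. If $h \in L^2$ is real and $v = T_r h$, then testing the equation against $\chi^2 v$ gives
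\[
\int G_r \nabla(\chi v) \cdot \nabla(\chi v) + \int \big( w_r \chi^2 - G_r \nabla\chi \cdot \nabla\chi \big) v^2 = \int \chi^2 h v .
\]
For a fixed small $\e$ we deduce $\|\chi v\| \lesssim \|\chi h\|$, uniformly in $r$ and $R$. Letting $R \to \infty$ gives \eqref{eq:CT}.

\step By \eqref{eq:long-range}, all the derivatives of $G_t$ and $w_t$ are bounded on $\{\frac 12 < |x| < 4\}$, uniformly in $t \geq 0$. Interior elliptic regularity \cite[\S 6.3.1]{Evans}, applied $m$ times, then gives
\[
\|u\|_{H^N(1<|x|<2)} \lesssim \sum_{k=0}^m \|Q_t^k u\|_{L^2(\frac 12<|x|<4)}, \qquad u \in H^N, \quad t \geq 0 .
\]
Let $\varphi = \Phi_r f \in H^N$. We apply this to $u = U_\theta \varphi$ and $t = re^{-\theta}$, for which $Q_t^k u = e^{2k\theta} U_\theta Q_r^k \varphi$ by \eqref{eq:scaling}. Summing the squares over $e^\theta \in 2^{\mathbb Z}$, we obtain
\[
\sum_{|\alpha| \leq N} \big\| |x|^{|\alpha|} \partial^\alpha \varphi \big\| \lesssim \sum_{k=0}^m \big\| |x|^{2k} Q_r^k \varphi \big\| \lesssim \jp \ell^N .
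\]
The last inequality follows from \eqref{eq:CT}, since $Q_r^k \varphi = (1-S_r)^k S_r^{m-k} w_r^{-1/2} f$. Thus $\varphi$ is in the domain of $\Lambda^N$ and $\|\Lambda^N \varphi\| \lesssim \jp\ell^N$. Finally $\|\varphi\| \lesssim 1$, and $\|\Lambda^k \varphi\| \leq \|\varphi\|^{1-k/N} \|\Lambda^N \varphi\|^{k/N}$ by the spectral theorem.
\end{proof}

\section{Complex dilations} \label{sec:dilations}

In this section we prove Proposition \ref{prop:rough}. We work with the selfadjoint contraction
\[
J_r = 2S_r - 1 = (1-Q_r)(1+Q_r)^{-1}
\]
and its dilates $J_r(\theta) = U_\theta J_r U_{-\theta}$. The second part of the next lemma plays the role of a Mourre estimate.

\begin{lemma} \label{lem:J}
\begin{enumerate}[\rm (i)]
\item The map $\theta \mapsto J_r(\theta) \in \Lc(L^2)$ is smooth, and each of its derivatives is bounded uniformly in $r \in [0,2]$ and $|\theta| \leq 1$.
\item We have
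\[
\omega(\e) := \sup_{r \in [0,2]} \big\| \e (J_r+i\e)^{-1} \big( J_r'(0) - 1 \big) \big\| \xrightarrow[\e \to 0^+]{} 0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\step With $t = re^{-\theta}$ we have
\[
U_\theta S_r U_{-\theta} = w_t^{\frac 12} \big( -e^{-2\theta} \divg G_t \nabla + w_t \big)^{-1} w_t^{\frac 12}.
\]
The functions $(x\cdot\nabla)^k G$ and $(x\cdot\nabla)^k w$ are bounded for all $k$. Hence $G_t$, $w_t$ and $w_t^{1/2}$ are smooth functions of $\theta$ with values in $L^\infty$, with bounds independent of $r$. The operator in parentheses is therefore smooth with values in $\Lc(H^1,H^{-1})$, and its inverse is uniformly bounded for $|\theta| \leq 1$. This proves (i).

\step The map $r \mapsto J_r$ is norm continuous on $(0,2]$, because the coefficients depend continuously on $r$ in $L^\infty$. By Lemma \ref{lem:comparison}(i) it is also continuous at $0$, and $J_r-J_0$ is compact. By (i), $J_r'(0)$ is the norm limit of $(U_\theta J_r U_{-\theta} - J_r)/\theta$ as $\theta \to 0$, uniformly in $r$. Hence $r \mapsto J_r'(0)$ is continuous on $[0,2]$, and $J_r'(0) - J_0'(0)$ is compact.

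The operator $J_0(\theta)$ is the Fourier multiplier $\tanh(\theta - \log|\xi|)$, so $J_0'(0) = 1 - J_0^2$. It follows that
\begin{equation} \label{eq:K}
J_r'(0) - 1 = -J_r^2 + K_r,
\end{equation}
where $K_r$ is compact, depends continuously on $r \in [0,2]$, and vanishes at $r=0$.

\step Fix $r \in [0,2]$. We have $\|\e (J_r+i\e)^{-1} J_r^2\| \leq \e$. Moreover $\ker J_r = \ker(Q_r-1) = \{0\}$. This is clear for $r=0$, and for $r>0$ it follows from \eqref{eq:scaling} since $r^2$ is not an eigenvalue of $P$, by \eqref{eq:KT}. Thus $\e(J_r+i\e)^{-1}$ tends strongly to $0$, and $\|\e(J_r+i\e)^{-1} K_r\| \to 0$ by compactness. So the norm in (ii) tends to $0$ for each $r$. It is continuous in $r$, and it is non-decreasing in $\e$ since $\e/|\lambda+i\e|$ is, for all $\lambda \in \R$. By Dini's theorem the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
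\step If $\Re z \leq 0$ then $\|Z_r\| \leq 3$ and the result is clear. Assume that $\Re z > 0$. We write $J = J_r$, $\varphi = \Phi_r f$, $\psi = \Phi_r g$ and $M = \jp{\ell_2}$. Since $|z|=1$, we have
\[
Z_r = -\frac 2{1+z} (J+i\beta)^{-1}, \qquad \text{where} \quad \beta = \frac{\eta}{1+\Re z} \in \Big[ \frac \eta 2, 1 \Big].
\]
So we have to prove that $|((J+i\beta)^{-N} \varphi,\psi)| \lesssim M^N/\beta$.

Let $X(\theta)$ be any of $J(\theta)$, $U_\theta \varphi$ and $U_\theta \psi$. By Lemmas \ref{lem:regularity} and \ref{lem:J}, it is of class $C^N$. For $\e \geq 0$ we set
\[
\tilde X(\theta,\e) = \sum_{k=0}^{N-1} \frac{(i\e)^k}{k!} X^{(k)}(\theta).
\]
This defines $\tilde J$, $\tilde\varphi$ and $\tilde\psi$. If we apply $\Dc = \partial_\e - i\partial_\theta$, the sum telescopes:
\begin{equation} \label{eq:dbar}
\Dc \tilde X = -i \frac{(i\e)^{N-1}}{(N-1)!} X^{(N)}(\theta).
\end{equation}
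By the group property we also have
\begin{equation} \label{eq:covariance}
\tilde J(\theta,\e) = U_\theta \tilde J(0,\e) U_{-\theta}, \qquad \tilde\varphi(\theta,\e) = U_\theta \tilde\varphi(0,\e), \qquad \tilde\psi(\theta,\e) = U_\theta \tilde\psi(0,\e).
\end{equation}

\step Let $\e \in (0,1]$. By Lemma \ref{lem:J} and the inequality $\|(J+i(\beta+\e))^{-1} (J+i\e)\| \leq 1$, we have
\begin{align*}
\tilde J(0,\e) + i\beta & = J + i(\beta+\e) + i\e \big( J'(0)-1 \big) + O(\e^2) \\
& = \big( J + i(\beta+\e) \big) (1+E), \qquad \text{where} \quad \|E\| \leq \omega(\e) + O(\e).
\end{align*}
There is $\e_0 \in (0,1]$, independent of $r$ and $z$, such that $\|E\| \leq \frac 12$ for $\e \leq \e_0$. Then $\tilde J + i\beta$ is invertible and
\begin{equation} \label{eq:inverse}
\big\| (\tilde J + i\beta)^{-1} \big\| \leq \frac 2{\beta+\e}, \qquad 0 \leq \e \leq \e_0 .
\end{equation}

\step For $0 \leq \e \leq \e_0/M$ we set
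\[
F(\e) = \big( (\tilde J + i\beta)^{-N} \tilde\varphi, \tilde\psi \big).
\]
By \eqref{eq:covariance} this does not depend on $\theta$, so $F' = \Dc F$. In this range of $\e$, \eqref{eq:dbar} and Lemmas \ref{lem:regularity} and \ref{lem:J} give
\[
\|\tilde\varphi\| + \|\tilde\psi\| \lesssim 1, \qquad \|\Dc\tilde\varphi\| + \|\Dc\tilde\psi\| \lesssim M^N \e^{N-1}, \qquad \|\Dc \tilde J\| \lesssim \e^{N-1}.
\]
With \eqref{eq:inverse} and the Leibniz rule for $\Dc$, we get $|F(\e_0/M)| \lesssim M^N$ and
\[
|F'(\e)| \lesssim \frac{\e^{N-1}}{(\beta+\e)^{N+1}} + \frac{M^N \e^{N-1}}{(\beta+\e)^N} \lesssim \frac{M^N}{(\beta+\e)^2}.
\]
Integrating over $[0,\e_0/M]$ gives $|F(0)| \lesssim M^N/\beta$, as required.
\end{proof}

The proof of Theorem \ref{th:main} is now complete.

\begin{remark} \label{rem:KT}
Lemma \ref{lem:J}(ii) was only used to ensure that $\|E\| \leq \frac 12$. By \eqref{eq:K} we also have $\|E\| \leq \|K_r\| + O(\e)$, and $K_r \to 0$ as $r \to 0$. So \eqref{eq:KT} is only needed for $r$ bounded away from $0$. If Taylor's formula is started from $\zeta + ic$ with $c>0$ small, the argument proves Theorem \ref{th:main} for small $\zeta$ without \eqref{eq:KT}.
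\end{remark}

\section{Local energy decay} \label{sec:time}

\begin{proof}[Proof of Theorem \ref{th:time}]
We may assume that $t \geq 1$. Let $\gamma = \frac{d+\rho_1}2$. Since $\rho_1 < 1$, we can choose $\kappa$ with $\gamma+1 < \kappa < \delta - \frac 12$. Let $k = \lceil \frac{d+3}2 \rceil$, so that $3 \leq k \leq \delta$ and $k-1 > \gamma$. We fix $N \geq k$ for which Proposition \ref{prop:key} holds. The residue theorem and the spectral theorem give, in the weak sense,
\[
e^{-itP} - e^{-itP_0} w = \frac{(N-1)!}{2i\pi (it)^{N-1}} \int_{\R} e^{-it\zeta} D_N(\zeta) w \, d\tau, \qquad \zeta = \tau + \frac it .
\]
On this line $|e^{-it\zeta}| = e$. We compose with $\jp x^{-\delta}$ on both sides. By Proposition \ref{prop:key}, the contribution of $|\tau| \leq 3$ is at most a constant times
\[
t^{1-\kappa} \int_\R \Big| \tau + \frac it \Big|^{\gamma-\kappa} d\tau \lesssim t^{-\gamma}.
\]
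For $|\tau| \geq 3$ we apply Cauchy's inequality to $D_k$ on the disc of center $\zeta$ and radius $\frac 1{2t}$. With \eqref{eq:high} for $P$ and $P_0$, this gives
\[
\big\| \jp x^{-\delta} D_N(\zeta) \jp x^{-\delta} \big\| \lesssim t^{N-k} |\tau|^{-\frac k2}.
\]
This is integrable in $\tau$, so the contribution of $|\tau| \geq 3$ is $O(t^{1-k}) = O(t^{-\gamma})$.
\end{proof}

\begin{thebibliography}{ABG96}

\bibitem[AC71]{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. \textbf{22} (1971), 269--279.

\bibitem[ABG96]{ABG} W. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Progress in Mathematics 135, Birkh\"auser, 1996.

\bibitem[BH10]{BH10} J.-F. Bony and D. H\"afner, \emph{Low frequency resolvent estimates for long range perturbations of the Euclidean Laplacian}, Math. Res. Lett. \textbf{17} (2010); arXiv:0903.5531.

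\bibitem[BH12]{BH12} J.-F. Bony and D. H\"afner, \emph{Local energy decay for several evolution equations on asymptotically Euclidean manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 311--335.

\bibitem[Bou11]{Bouclet} J.-M. Bouclet, \emph{Low frequency estimates and local energy decay for asymptotically Euclidean Laplacians}, Comm. Partial Differential Equations \textbf{36} (2011), 1239--1286.

\bibitem[BB21]{BB} J.-M. Bouclet and N. Burq, \emph{Sharp resolvent and time-decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. \textbf{170} (2021), 2575--2629.

\bibitem[BR14]{BR} J.-M. Bouclet and J. Royer, \emph{Local energy decay for the damped wave equation}, J. Funct. Anal. \textbf{266} (2014), 4538--4615.

\bibitem[CT73]{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

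\bibitem[Eva10]{Evans} L. C. Evans, \emph{Partial differential equations}, second edition, American Mathematical Society, 2010.

\bibitem[HL32]{HL} G. H. Hardy and J. E. Littlewood, \emph{Some properties of fractional integrals. II}, Math. Z. \textbf{34} (1932), 403--439.

\bibitem[JMP84]{JMP} A. Jensen, E. Mourre and P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 207--225.

\bibitem[KT06]{KT} H. Koch and D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. \textbf{267} (2006), 419--449.

\bibitem[Mos60]{Moser} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

\bibitem[Mou81]{Mourre} E. Mourre, \emph{Absence of singular continuous spectrum for certain selfadjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

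\bibitem[OPT26]{OPT} S.-J. Oh, F. Pasqualotto and N. Tang, \emph{The good commutator approach to global asymptotics for the Schr\"odinger equation with variable coefficients}, arXiv:2608.00268.

\bibitem[Roy25]{Royer} J. Royer, \emph{Low frequency asymptotics and local energy decay for the Schr\"odinger equation}, J. Eur. Math. Soc. \textbf{27} (2025), 3149--3190. Numbering refers to the October 2021 version, arXiv:2110.08081.

\end{thebibliography}

\end{document}
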